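\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\II{{\mathcal I}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\fm{{\mathfrak m}}
\def\mm{{\mathbb M}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Implicitization via Noether's theorem]{Implicitization of
surfaces with base points via Noether's $AF+BG$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bus\'e, Cox and D'Andrea on
the validity of the method of moving quadrics for surfaces with base
points. The quadrics are constructed by interpolating on the
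intersection of two plane curves and applying Noether's $AF+BG$
theorem. No regularity or cohomology is used, and the parametrization
need not be proper. We also shorten the proof of their resultant
formula for saturated ideals.
\end{abstract}

\keywords{implicitization, moving quadrics, base points, Noether's theorem}

\maketitle

\section{Introduction}

Let $x,y,z,w\in R=\CC[s,t,u]$ be forms of degree $n$, and put
$I=\langle x,y,z,w\rangle$. Away from the scheme $V(I)$ of \emph{base
points}, they define a map
\[
\phi=(x:y:z:w):\PP^2\setminus V(I)\longrightarrow\PP^3 .
\]
We assume throughout that its image is dense in a surface $S$. Write
$P(X,Y,Z,W)$ for an irreducible equation of $S$ and $h$ for the degree
of $\phi$ onto $S$. The parametrization is \emph{proper} if $h=1$.

Sederberg and Chen \cite{SC} proposed to compute $P$ as the
determinant of a matrix $\mm$ built from linear and quadratic
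relations among $x,y,z,w$, called \emph{moving planes} and
\emph{moving quadrics}. For maps without base points, the method was
justified by Cox, Goldman and Zhang \cite{CGZ}, and D'Andrea \cite{D}
allowed $h>1$. Bus\'e, Cox and D'Andrea \cite[Theorem~3.6]{BCD} then
proved it valid for proper parametrizations with base points, under
five conditions recalled below.

The difficulty in their theorem is to show that enough moving quadrics
exist. This amounts to the equality
\begin{equation}
\label{key}
I^2_{d+2n}=xI_{d+n}+yI_{d+n}+zI_{d+n},
\end{equation}
where $d$ is the degree of the moving surfaces in $s,t,u$. In
\cite{BCD}, it is obtained by comparing dimensions. The right side is
measured using the theorem of Cox and Schenck \cite{CS} on Koszul
syzygies. The left side is bounded using the Hilbert polynomial of
$R/I^2$, a theorem of Chandler \cite{Ch} on the regularity of powers,
and an appendix on the regularity of $I$, which rests on Bertini's
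irreducibility theorem and sheaf cohomology.

We prove \eqref{key} directly and use none of these results. After a
linear change of $x,y,z$, the curves $x=0$ and $y=0$ meet in $V(I)$
and in finitely many other points, where $z\ne0$. Given
$H\in I^2_{d+2n}$, we interpolate $H/z$ at those other points by a
form $C\in I_{d+n}$. Noether's theorem gives $H-Cz=Ax+By$, and a local
check shows that $A,B\in I$. The interpolation is itself a consequence
of the theorems of B\'ezout and Noether.

Much of the later work on the problem uses approximation complexes and
local cohomology. See \cite{BJ,BCJ,BCS}, and the recent paper of Chen
and Wang \cite{CW}, which allows arbitrary base points. These papers
treat more general situations, and the exponent $h$ already appears in
them. For tensor product surfaces, see \cite{AHW,BC} and the
elementary treatment of Lai, Chen, Shi and Gao \cite{LCSG}. Our
contribution is a simpler proof of a known result. Passing to the
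residual points of a complete intersection is a classical device of
Brill and Noether, and a complete intersection inside $I$ is used for
a different purpose in \cite[Proposition~2]{BCJ}. The matrix $\mm$,
and the use of the top power of $W$ to see that $\det\mm\ne0$, come
from \cite{CGZ,BCD}.

Section~\ref{curves} states the hypotheses and proves the
interpolation lemma. In Section~\ref{validity} we prove \eqref{key}
and then the main result, Theorem~\ref{main}. Section~\ref{saturated}
treats the second result of \cite{BCD}, which expresses $P^h$ as a
resultant when $I$ is saturated. There the gain is smaller, since we
keep the original outline and only remove steps. Two questions are
raised in Section~\ref{questions}.

\section{The structure of the base point conditions}
\label{curves}

For $p\in\PP^2$, let $\OO_p$ be the local ring at $p$, let $\fm_p$ be
its maximal ideal, and let $\II_p\subset\OO_p$ be the ideal induced by
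$I$. The hypotheses of \cite{BCD} are the following.
\begin{enumerate}
\item[BP1:] The forms $x,y,z,w\in R_n$ are linearly independent.
\item[BP2:] $V(I)$ is finite, and its degree
$i=\sum_p\dim\OO_p/\II_p$ is the sum of the multiplicities $e(\II_p)$
of the base points.
\item[BP3:] $\dim(R/I)_{d+n}=i$ for some $d\in\{n-2,n-1\}$, which we fix.
\item[BP4:] $w$ lies in the saturation of $\langle x,y,z\rangle$.
\item[BP5:] $x,y,z$ have no nonzero syzygy with coefficients in $R_d$.
\end{enumerate}

We allow $V(I)=\emptyset$. Condition BP1 forces $n\ge2$, so that
$d\ge0$. Condition BP4 says that $x,y,z$ generate $\II_p$ for every
$p\in\PP^2$. Condition BP2 says that $V(I)$ is a finite local complete
intersection. Indeed, at a base point, $e(\II_p)$ is the colength of
an ideal generated by two general elements of $\II_p$
\cite[Theorems 14.13, 14.14 and 17.11]{M}, so BP2 forces these two
elements to generate $\II_p$.

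Put $N=\dim R_d=\binom{d+2}{2}$. Substituting $d=n-2$ or $d=n-1$ shows
that
\begin{equation}
\label{count}
\dim R_{d+n}=2N+n^2.
\end{equation}
This identity is the only reason for the restriction on $d$.

\subsection{Two curves through the base points}
Call $f,g\in I_n$ an \emph{adapted pair} if they are coprime and
generate $\II_p$ at every base point $p$.

\begin{lemma}
\label{pair}
Assume BP2, and let $L\subset I_n$ be a subspace which generates
$\II_p$ for every $p\in\PP^2$. Then a general pair $f,g\in L$ is
adapted.
\end{lemma}

\begin{proof}
At each of the finitely many base points, $L$ maps onto the
two-dimensional space $\II_p/\fm_p\II_p$. A general pair spans each of
these spaces, and so generates each $\II_p$ by Nakayama's lemma.
Coprimality is an open condition. It is also nonempty, since no
irreducible factor of a given $f\ne0$ divides every element of $L$.
\end{proof}

Let $f,g$ be an adapted pair, and put $\Gamma=V(f,g)\setminus V(I)$.
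Dehomogenize with respect to a line which misses $V(f,g)$. Every form
then has an image in the ring $\cA=\cA_0\times\cA_1$, where
\[
\cA_0=\prod_{p\in V(I)}\OO_p/\langle f,g\rangle
=\prod_{p\in V(I)}\OO_p/\II_p,\qquad
\cA_1=\prod_{p\in\Gamma}\OO_p/\langle f,g\rangle .
\]
Note that $\dim\cA_0=i$. We use two classical theorems on coprime
forms \cite[Chapter~5]{F}.
\begin{itemize}
\item (B\'ezout) $\dim\cA=n^2$.
\item (Noether) A form of degree $k$ has image $0$ in $\cA$ if and
only if it equals $Af+Bg$ with $A,B\in R_{k-n}$.
\end{itemize}

\begin{lemma}
\label{interp}
Assume BP1--BP3, and let $f,g$ be an adapted pair.
\begin{enumerate}
\item[(a)] The map $I_{d+n}\to\cA_1$ is onto.
\item[(b)] A form of degree $d+n$ which lies in $\II_p$ at every base
point belongs to $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\rho:R_{d+n}\to\cA$ is $fR_d+gR_d$, of dimension at
most $2N$. By \eqref{count}, $\rho$ has rank at least $n^2$, so it is
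onto. Hence $\rho^{-1}(0\times\cA_1)$ has codimension $i$ in
$R_{d+n}$. It contains $I_{d+n}$, which has codimension $i$ by BP3.
Thus $I_{d+n}=\rho^{-1}(0\times\cA_1)$, which gives both statements.
\end{proof}

\subsection{The degree of the surface}
The next formula is well known (see \cite[Appendix]{Co}). In our
setting it is one more application of B\'ezout's theorem.

\begin{lemma}
\label{degree}
If BP2 holds, then $h\deg P=n^2-i$.
\end{lemma}

\begin{proof}
Over some smooth dense open set $S^\circ\subset S$, the map $\phi$ is
an unramified covering with $h$ sheets. A general line
$\ell\subset\PP^3$ meets $S$ transversally in $\deg P$ points, all in
$S^\circ$. Two equations of $\ell$ pull back to a pair $f,g\in I_n$,
which is adapted by Lemma~\ref{pair}. Then $\Gamma=\phi^{-1}(\ell)$
consists of $h\deg P$ reduced points, so
$h\deg P=\dim\cA_1=n^2-i$.
\end{proof}

\section{Validity of the method}
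\label{validity}

A moving plane (respectively, quadric) of degree $d$ is a linear
(respectively, quadratic) form in $X,Y,Z,W$ with coefficients in $R_d$
which vanishes at $(x,y,z,w)$. We assume BP1--BP5 in this section,
unless stated otherwise.

\subsection{Construction of the moving planes}
Let $\cB$ be the set of the $N$ monomials of degree $d$. By BP5, the
forms $\sigma x,\sigma y,\sigma z$ with $\sigma\in\cB$ are linearly
independent. Choose any subset $\cB_2\subset\cB$ such that
\begin{equation}
\label{basis1}
\sigma x,\ \sigma y,\ \sigma z\quad(\sigma\in\cB),\qquad
\tau w\quad(\tau\in\cB_2)
\end{equation}
is a basis of $I_{d+n}$. Put $\cB_1=\cB\setminus\cB_2$ and
$m=|\cB_1|$. (The set $\cB_1$ is indexed by $I_w$ in \cite{BCD}.) By
BP3 and \eqref{count}, we have $4N-m=\dim I_{d+n}=2N+n^2-i$. Thus
Lemma~\ref{degree} gives
\begin{equation}
\label{detdeg}
2N-m=h\deg P .
\end{equation}

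For $\sigma\in\cB_1$, expanding $\sigma w$ in the basis \eqref{basis1}
gives a moving plane
\[
\Pi_\sigma=\Big(\sigma-\sum_{\tau\in\cB_2}c_{\sigma\tau}\tau\Big)W
+\text{terms in $X,Y,Z$},\qquad c_{\sigma\tau}\in\CC .
\]

\subsection{Construction of the moving quadrics}
Here is the central step.

\begin{proposition}
\label{division}
If BP1--BP4 hold, then $I^2_{d+2n}=xI_{d+n}+yI_{d+n}+zI_{d+n}$.
\end{proposition}

\begin{proof}
The right side is contained in the left, and it depends only on the
span of $x,y,z$. By BP4 and Lemma~\ref{pair}, we may change the basis
of this span so that $x,y$ is an adapted pair. By BP4, $z$ vanishes at
no point of $\Gamma$, so it is a unit of $\cA_1$.

Let $H\in I^2_{d+2n}$. By Lemma~\ref{interp}(a), some $C\in I_{d+n}$
has image $H/z$ in $\cA_1$. Then $H-Cz$ is zero in $\cA_1$. It lies in
$I^2$, so it is zero in $\cA_0$ as well. By Noether's theorem,
\[
H-Cz=Ax+By,\qquad A,B\in R_{d+n}.
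\]

Let $p$ be a base point. Since $Ax+By\in\II_p^2=x\II_p+y\II_p$, there
are $A',B'\in\II_p$ with $(A-A')x=(B'-B)y$. But $x$ and $y$ are
coprime in the unique factorization domain $\OO_p$, so $y$ divides
$A-A'$ and $x$ divides $B'-B$. Hence $A,B\in\II_p$, and
Lemma~\ref{interp}(b) shows that $A,B\in I_{d+n}$.
\end{proof}

It follows that $I^2_{d+2n}$ is spanned by the products of $x,y,z$
with the forms \eqref{basis1}, that is, by
\begin{equation}
\label{basis2}
\begin{aligned}
&\sigma x^2,\ \sigma y^2,\ \sigma z^2,\ \sigma xy,\ \sigma xz,\
\sigma yz&&(\sigma\in\cB),\\
&\tau xw,\ \tau yw,\ \tau zw&&(\tau\in\cB_2).
\end{aligned}
\end{equation}
For $\tau\in\cB_2$, expressing $\tau w^2$ in terms of \eqref{basis2}
gives a moving quadric
\[
Q_\tau=\tau W^2+\text{terms divisible by $X$, $Y$ or $Z$}.
\]

\subsection{The determinant of the planes and quadrics}
Let $\mm$ be the $N\times N$ matrix whose rows are the coefficients of
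the $Q_\tau$ and the $\Pi_\sigma$ with respect to $\cB$. This is the
matrix of \cite[Section~3.3]{BCD}, and the case $h=1$ of the next
result is \cite[Theorem~3.6]{BCD}.

\begin{theorem}
\label{main}
If BP1--BP5 hold, then $\det\mm=cP^h$ for a nonzero constant $c$. In
particular, $\det\mm$ is an implicit equation of $S$ when the
parametrization is proper.
\end{theorem}

\begin{proof}
Order the rows and columns alike, with $\cB_2$ first. Then
\[
\mm(0,0,0,1)=\begin{pmatrix}\mathrm{Id}&0\\ {*}&\mathrm{Id}\end{pmatrix},
\]
so $\det\mm\ne0$. It is a form of degree $m+2(N-m)$, which is
$h\deg P$ by \eqref{detdeg}. So it suffices to show that $P^h$ divides
$\det\mm$.

Let $\xi\in\CC^3$ represent a point outside $V(I)$, and let
$v(\xi)=(\sigma(\xi))_{\sigma\in\cB}$, a nonzero column vector. Since
the rows of $\mm$ are moving planes and quadrics,
\begin{equation}
\label{kernel}
\mm\big(x(\xi),y(\xi),z(\xi),w(\xi)\big)\,v(\xi)=0 .
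\end{equation}
Hence $\det\mm$ vanishes on $S$ and is divisible by $P$. This finishes
the proof when $h=1$.

For arbitrary $h$, write $\det\mm=P^kG$ with $P\nmid G$. Take a
general line $\ell$ as in the proof of Lemma~\ref{degree}, and let
$T\in\CC^4$ represent a point of $\ell\cap S$. Then $S$ is smooth
there and $G(T)\ne0$, so $\det\mm$ vanishes to order exactly $k$ at
$T$. The $h$ preimages of this point lie in $\Gamma$. Represent them
by $\xi_1,\dots,\xi_h$, scaled so that $(x,y,z,w)(\xi_j)=T$.

By Lemma~\ref{interp}(a), the forms $a_1x+a_2y+a_3z+a_4w$ with
$a_1,\dots,a_4\in R_d$ take arbitrary values at $\xi_1,\dots,\xi_h$.
Such a form agrees at these points with $T_1a_1+\dots+T_4a_4\in R_d$.
Hence $v(\xi_1),\dots,v(\xi_h)$ are linearly independent, and they lie
in the kernel of $\mm(T)$ by \eqref{kernel}. After constant column
operations, $h$ columns of $\mm$ therefore vanish at $T$. This gives
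$k\ge h$.
\end{proof}

We did not need the forms \eqref{basis2} to be linearly independent.
That they are is the remaining assertion of \cite[Theorem~3.4]{BCD},
and it makes the $Q_\tau$ unique. It follows in the same way, by
reproving the relevant case of \cite[Theorem~1.7]{CS}.

\begin{proposition}
If BP1--BP5 hold, then \eqref{basis2} is a basis of $I^2_{d+2n}$.
\end{proposition}

\begin{proof}
The list spans and has $9N-3m$ members, so we need only show that
$\dim I^2_{d+2n}\ge9N-3m$. For this, we may again assume that $x,y$ is
adapted. Suppose that $Ax+By+Cz=0$ with $A,B,C\in I_{d+n}$. Then $C$
is zero in $\cA_0$, and also in $\cA_1$, where $z$ is a unit. So
$C=ax+by$ with $a,b\in R_d$, and $(A+az)x+(B+bz)y=0$. Since $x,y$ are
coprime,
\[
(A,B,C)=(cy-az,\ -cx-bz,\ ax+by)
\]
for some $c\in R_d$. These triples form a space of dimension at most
$3N$, so $\dim I^2_{d+2n}\ge3(4N-m)-3N=9N-3m$.
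\end{proof}

\begin{example}
Take $x=st-u^2$, $y=u(s+t)$, $z=u^2$ and $w=su$. The base points are
the reduced points $(1:0:0)$ and $(0:1:0)$. Conditions BP1--BP5 hold
with $d=0$, and we have $N=1$ and $m=0$. The pair $x,y$ is adapted,
and $\Gamma$ is given by $s+t=s^2+u^2=0$. On $\Gamma$ we have
$w^2/z=s^2=-z$, so for $H=w^2$ we take $C=-z$. The identity supplied
by Noether's theorem is $w^2+z^2=-zx+wy$, whose coefficients $-z$ and
$w$ do lie in $I$. Thus
\[
\mm=(W^2+Z^2+XZ-YW).
\]
\end{example}

\section{The saturated case}
\label{saturated}

Suppose now that $I$ is saturated and that BP1 and BP2 hold. Then
$R/I$ has positive depth, so its projective dimension is at most $2$
by the Auslander--Buchsbaum formula. The syzygy module of $x,y,z,w$ is
therefore free of rank $3$. Any homogeneous basis of it forms the
columns of a $4\times3$ matrix $\Phi$ in an exact sequence
\begin{equation}
\label{resolution}
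0\to\bigoplus_{j=1}^3R(-n-\mu_j)\xrightarrow{\ \Phi\ }R(-n)^4\to I\to0,
\end{equation}
where $\mu_j\ge1$ by BP1. Put
$(\mathbf p,\mathbf q,\mathbf r)=(X,Y,Z,W)\,\Phi$.

Recall that the resultant of three forms in $s,t,u$ of degrees
$\mu_1,\mu_2,\mu_3$ vanishes exactly when they have a common zero in
$\PP^2$, and that it is homogeneous of degree $\mu_1\mu_2\mu_3/\mu_j$
in the coefficients of the $j$th form \cite[Chapter~3]{CLO}.

The following is \cite[Theorem~4.3]{BCD}. As in that paper, we locate
the zeros of the resultant and then compare degrees. One cokernel
computation replaces the determinant of a complex, the Hilbert--Burch
theorem and the local resolutions used there.

\begin{theorem}
\label{resultant}
If $I$ is saturated and BP1 and BP2 hold, then
$\Res(\mathbf p,\mathbf q,\mathbf r)=cP^h$ for a nonzero constant $c$.
\end{theorem}

\begin{proof}
The resultant vanishes at $T\in\PP^3$ exactly when $T\Phi(p)=0$ for
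some $p\in\PP^2$. By \eqref{resolution}, the cokernel of $\Phi(p)$ is
isomorphic to $\II_p/\fm_p\II_p$. This has dimension $1$ outside
$V(I)$ and dimension $2$ on $V(I)$. So the solutions $T$ are the
single point $\phi(p)$ in the first case, and a line in the second.
The zeros of the resultant thus lie in the union of $S$ and finitely
many lines. Hence the resultant is nonzero and has no irreducible
factor other than $P$.

Its degree is $\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3$, which we evaluate as
in \cite[Proposition~5.3]{Co}. We have
$2\dim R_k=(k+\frac32)^2-\frac14$. Taking dimensions in
\eqref{resolution} in degree $k\gg0$, with $\theta=k-n+\frac32$, gives
\[
2i=(\theta+n)^2-4\theta^2+\sum_j(\theta-\mu_j)^2 .
\]
Comparing coefficients of $\theta$, we get $\sum_j\mu_j=n$ and
$2i=n^2+\sum_j\mu_j^2$. Therefore
$\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3=n^2-i$, which is $h\deg P$ by
Lemma~\ref{degree}.
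\end{proof}

\section{Open questions}
\label{questions}

\begin{question}
Proposition~\ref{division} does not use BP5. Without that condition,
one is led to the rectangular matrices and longer resolutions of
\cite{BCS}. Can these be obtained by interpolation as well?
\end{question}

\begin{question}
Chen and Wang \cite{CW} treat arbitrary base points by taking the
coefficients of the moving surfaces in an ideal $J$ such that, locally
at each base point, $IJ=\langle f,g\rangle J$ for two elements $f,g$
of $I$. Does the proof of Proposition~\ref{division} adapt to give an
elementary proof of their results for surfaces?
\end{question}

\begin{thebibliography}{LCSG}

\bibitem[AHW]{AHW} W.~Adkins, J.~W.~Hoffman and H.~Wang.
\emph{Equations of parametric surfaces with base points via syzygies.}
J.\ Symbolic Comput.\ \textbf{39} (2005), 73--101.

\bibitem[BC]{BC} L.~Bus\'e and F.~Chen.
\emph{Determinantal tensor product surfaces and the method of moving
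quadrics.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{374} (2021);
arXiv:2006.16655.

\bibitem[BCD]{BCD} L.~Bus\'e, D.~Cox and C.~D'Andrea.
\emph{Implicitization of surfaces in $\PP^3$ in the presence of base
points.} J.\ Algebra Appl.\ \textbf{2} (2003), 189--214. Statement
numbers refer to arXiv:math/0205251.

\bibitem[BCJ]{BCJ} L.~Bus\'e, M.~Chardin and J.-P.~Jouanolou.
\emph{Torsion of the symmetric algebra and implicitization.}
Proc.\ Amer.\ Math.\ Soc.\ \textbf{137} (2009); arXiv:math/0610186.

\bibitem[BCS]{BCS} L.~Bus\'e, M.~Chardin and A.~Simis.
\emph{Elimination and nonlinear equations of Rees algebras.}
J.\ Algebra \textbf{324} (2010); arXiv:0911.2569.

\bibitem[BJ]{BJ} L.~Bus\'e and J.-P.~Jouanolou.
\emph{On the closed image of a rational map and the implicitization
problem.} J.\ Algebra \textbf{265} (2003), 312--357.

\bibitem[Ch]{Ch} K.~A.~Chandler.
\emph{Regularity of the powers of an ideal.}
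Comm.\ Algebra \textbf{25} (1997), 3773--3776.

\bibitem[CW]{CW} F.~Chen and Y.~Wang.
\emph{Implicitization of rational hypersurfaces by syzygies with
respect to coefficient ideals.} Preprint (2026), arXiv:2606.01415.

\bibitem[Co]{Co} D.~Cox.
\emph{Equations of parametric curves and surfaces via syzygies.}
Contemp.\ Math.\ \textbf{286}, AMS, Providence, RI, 2001, 1--20.

\bibitem[CGZ]{CGZ} D.~Cox, R.~Goldman and M.~Zhang.
\emph{On the validity of implicitization by moving quadrics for
rational surfaces with no base points.}
J.\ Symbolic Comput.\ \textbf{29} (2000), 419--440.

\bibitem[CLO]{CLO} D.~Cox, J.~Little and D.~O'Shea.
\textsl{Using Algebraic Geometry.} Springer, New York, 1998.

\bibitem[CS]{CS} D.~Cox and H.~Schenck.
\emph{Local complete intersections in $\PP^2$ and Koszul syzygies.}
Proc.\ Amer.\ Math.\ Soc.\ \textbf{131} (2003), 2007--2014.

\bibitem[D]{D} C.~D'Andrea.
\emph{Resultants and moving surfaces.}
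J.\ Symbolic Comput.\ \textbf{31} (2001), 585--602.

\bibitem[F]{F} W.~Fulton.
\textsl{Algebraic Curves.} Benjamin, New York, 1969.

\bibitem[LCSG]{LCSG} Y.~Lai, F.~Chen, X.~Shi and Y.~Gao.
\emph{A constructive approach to implicitizing rational surfaces with
LCI base points by moving planes and moving quadrics.}
Comput.\ Aided Geom.\ Des.\ \textbf{92} (2022), 102051.

\bibitem[M]{M} H.~Matsumura.
\textsl{Commutative Ring Theory.} Cambridge Univ.\ Press, Cambridge,
1986.

\bibitem[SC]{SC} T.~W.~Sederberg and F.~Chen.
\emph{Implicitization using moving curves and surfaces.}
Proceedings of SIGGRAPH 1995, 301--308.

\end{thebibliography}
\end{document}
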